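\documentclass[10pt]{iopart}
\usepackage{iopams}
\usepackage{times}

\def\pd#1#2{\frac{\partial#1}{\partial#2}}
\def\eqnitem#1. {\par\medbreak\leavevmode#1$^\circ$.\enspace}
\def\Example#1.{\par\medbreak{\sl Example\hskip.5em\relax#1\unskip.}}
\def\Remark{\par\medbreak{\sl Remark.}\enspace}
\def\Claim#1.{\par\medbreak{\bf #1.}\enspace}
\def\Proof{\par\smallskip{\it Proof.}\enspace}
\def\QED{\hfill$\square$\par\medbreak}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cE{{\cal E}}\def\cF{{\cal F}}
\def\cK{{\cal K}}\def\cL{{\cal L}}\def\cN{{\cal N}}\def\cV{{\cal V}}
\begin{document}

\title[The Crocco transformation: a complete description]
{The Crocco transformation: a complete description of the equations that admit
order reduction or a B\"acklund transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are obtained for the Crocco transformation
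to lower the order of a scalar partial differential equation, and for it to map
the equation onto a single new equation. The order $n$, the number of
independent variables, and the nonlinearity are arbitrary. Both questions are
governed by an integer $\kappa$ that is found by differentiation: the order
drops if and only if $\kappa\le1$, and the new equation, when it exists, has
order $n+\kappa-2\le n$. The general form of the equations with a given
$\kappa$ is determined. It contains the previously known classes and several new
ones, among them integrable equations. Explicit complete lists are derived for
the reducible second-order equations and for evolution equations. The main
theorems are extended to the von Mises transformation and to its analogues of
any order.
\end{abstract}

\maketitle

\section{Preliminary remarks}

In the Crocco transformation, $u_x$ serves as an independent variable and
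$u_{xx}$ as the unknown. It is a standard tool of boundary-layer theory [1,~2].
Polyanin and Zhurov [3] showed that it also lowers the order of the equations
\begin{equation}
u_{tx}+[a(t)u+b(t)x]u_{xx}=F(t,u_x,u_{xx},\dots,u_x^{(n)})
\label{PZ}
\end{equation}
and of several extensions of them with two or three independent variables. They
also obtained from it B\"acklund transformations for a class of evolution
equations. These classes appear again in [4,~5], and the von Mises
transformation is treated similarly in~[6]. Class \eref{PZ} contains the
Calogero equation [7,~8]. Schneider [9] studied reductions of second-order
equations as quotients by infinite-dimensional symmetry algebras and gave
further examples. For differential substitutions between evolution equations,
see [10,~11]. The conditions for order reduction by the Crocco transformation
given in these works are sufficient ones, and no description of all the
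equations to which it applies seems to be available.

Such a description is given below for scalar equations of any order in any
number of variables. Theorem~1 contains the criteria for order reduction and for
the existence of a B\"acklund transformation. Theorem~2 gives the general form of
the equations in terms of arbitrary functions. Theorems 3 and~4 make it explicit
for the types of equations considered in~[3]. In particular, the main class
of~[3] turns out to be one of exactly two reducible families of its type.
Theorem~5 covers the von Mises and higher-order transformations. Two statements
of [3] are corrected along the way.

Two classical ideas are used in the proof of Theorem~2. One is that of
Ostrowski and Kolchin, by which relations between quadratures are generated by
linear relations with constant coefficients~[12]. The other is the construction
of an equation by eliminating parameters from an intermediate integral~[13].

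All functions are assumed analytic, and all statements are local. They hold near
generic points, that is, points of an open dense set, and neighbourhoods are
shrunk without mention. Equations that differ by a nonvanishing factor are
identified. As in~[3], an equation is called {\it integrable\/} if it reduces to
quadratures or to linear equations.

\section{The index of an equation and the reduced equation}

Consider an equation
\begin{equation}
E=0
\label{E}
\end{equation}
of order $n\ge2$ for a function $u(t,x)$, where $t=(t_1,\dots,t_m)$ and $m\ge1$.
It is assumed to be {\it regular}, which means solvable for one of its highest
derivatives, and is studied where $u_{xx}\ne0$.

\eqnitem 1. Put
\[
\eta=u_x,\qquad \Psi=1/u_{xx},\qquad w=xu_x-u.
\]
The function $\Psi(t,\eta)$ will be called the {\it image\/} of~$u$. In the
variables $t,\eta$, the total derivatives with respect to $\eta$ and $t_i$ are
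\[
D=\frac1{u_{xx}}D_x,\qquad \Delta_i=D_{t_i}-\frac{u_{t_ix}}{u_{xx}}D_x.
\]
We have $Dw=x$, $D^2w=\Psi$, and $\Delta_iw=-u_{t_i}$. Thus the Crocco
transformation is the Legendre transformation $u(t,x)\mapsto w(t,\eta)$ followed
by two differentiations. The Legendre transformation is a contact one, so it
preserves the order and regularity of~\eref{E}.

Let $w_{\alpha j}=\Delta^\alpha D^jw$, where $\alpha$ is a multi-index, and let
$J^l$ be the space of the variables $t$, $\eta$, $w_{\alpha j}$ with
$|\alpha|+j\le l$. The symbol of a function $f$ on $J^l$ is
\[
\sigma(f)=\sum_{|\alpha|+j=l}\pd f{w_{\alpha j}}\,\tau^\alpha\xi^j,
\qquad\hbox{so that}\quad \sigma(Df)=\xi\sigma(f).
\]
Regularity means that $\sigma(E)\ne0$.

The $w_{\alpha j}$ with $j\ge2$ are $\Psi$ and its derivatives; any finite set
of them is denoted by~$[\Psi]$. The remaining variables can be replaced by
\[
X_\alpha=\Delta^\alpha x=w_{\alpha1},\qquad
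U_\alpha=\Delta^\alpha u=\eta w_{\alpha1}-w_{\alpha0}.
\]
Those with $|\alpha|\le n$ are listed as $z=(z_1,\dots,z_N)$, so that
$E=E(t,\eta,z,[\Psi])$. Since
\begin{equation}
DX_\alpha=\Delta^\alpha\Psi,\qquad DU_\alpha=\eta\Delta^\alpha\Psi,
\label{Dz}
\end{equation}
the derivatives
\begin{equation}
\pd{}{X_\alpha}=\eta\pd{}{w_{\alpha0}}+\pd{}{w_{\alpha1}},\qquad
\pd{}{U_\alpha}=-\pd{}{w_{\alpha0}}
\label{dz}
\end{equation}
commute with~$D$. They span the fibres of the projection $\pi$ of $J^l$ onto the
space of $t$, $\eta$, and the derivatives of $\Psi$ of order at most $l-2$.

\eqnitem 2. Introduce two manifolds in $J^{n+l}$:
\[
\cE_l=\{D^jE=0,\ j\le l\},\qquad
\cF_l=\{\Delta^\beta D^jE=0,\ |\beta|+j\le l\}.
\]
By regularity, their defining equations have independent differentials, and both
are obtained from the connected hypersurface $\cE_0=\cF_0$ by successive affine
fibrations. By the Cauchy--Kovalevskaya theorem, every point of $\cF_l$ is the
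jet of a solution (see [14, ch.~2]).

\Claim Definition. Let $g=(E_{z_1},\dots,E_{z_N})$. The {\it index\/} $\kappa$ of
equation \eref{E} is the least $j\ge0$ for which the vectors
$g,Dg,\dots,D^jg$ are linearly dependent at all points of~$\cE_j$.

\medskip
The index does not change when $E$ is multiplied by a nonvanishing factor. An
{\it integral\/} of \eref{E} is a function $I$ on some $\cE_l$ such that $DI=0$
on~$\cE_{l+1}$. It is {\it trivial\/} if it depends on $t$ only. Recall that
elements of a differential field are linearly dependent over its constants if
and only if their Wronskian vanishes~[15]. Hence $\kappa$ is the dimension of the
span of $E_{z_1},\dots,E_{z_N}$ over the field of meromorphic integrals.

\Claim Lemma 1. {\it The index is unchanged if $\cE_j$ is replaced by $\cF_j$ in
its definition.}

\Proof Rank the $w_{\alpha i}$ first by $|\alpha|$, then lexicographically
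by~$\alpha$, and then by~$i$. Solve \eref{E} for the highest-ranked derivative
$w_{\alpha^*i^*}$ on which it depends. The vectors $D^lg$ then contain only
derivatives with $|\alpha|\le|\alpha^*|$. The equations that distinguish $\cF_j$
from $\cE_j$ express distinct derivatives $w_{\alpha^*+\beta,\,i^*+l}$,
$\beta\ne0$, through derivatives of lower rank. Correcting these in order of
increasing rank moves any point of $\cE_j$ close to $\cF_j$ into $\cF_j$, and
leaves $g,\dots,D^jg$ unchanged. So a minor of these vectors that vanishes on
$\cF_j$ vanishes on an open part of~$\cE_j$, and by analyticity on all of it. The
converse holds because $\cF_j\subset\cE_j$.\QED

\eqnitem 3. Take a point of $\cE_\kappa$ where $g,\dots,D^{\kappa-1}g$ are
independent. By Lemma~1, generic points of $\cF_\kappa$ are of this kind. Near it
there is a unique operator
\[
T=D^\kappa+b_{\kappa-1}D^{\kappa-1}+\dots+b_0\qquad\hbox{with}\quad Tg=0.
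\]
The $z$-gradient of $D^jE$ is $D^jg$. Therefore the covectors that vanish both on
$\cE_\kappa$ and on the fibres of $\pi$ are the multiples of
\begin{equation}
\rmd D^\kappa E+b_{\kappa-1}\,\rmd D^{\kappa-1}E+\dots+b_0\,\rmd E.
\label{dR}
\end{equation}
By the constant rank theorem, $\pi(\cE_\kappa)$ is a hypersurface
\begin{equation}
R(t,\eta,[\Psi])=0,
\label{R}
\end{equation}
and $\rmd R$ is a nonzero multiple of~\eref{dR}. The symbol of \eref{dR} is
$\xi^\kappa\sigma(E)\ne0$. Thus \eref{R} is a regular equation for $\Psi$ of order
exactly $n+\kappa-2$, and the images of solutions satisfy it. It will be called
the {\it reduced equation}. It is found by eliminating $z$ from
$E=DE=\dots=D^\kappa E=0$.

\section{Criteria for order reduction and for B\"acklund transformations}

Equation \eref{E} is said to {\it admit order reduction\/} if the images of its
solutions satisfy some equation $S(t,\eta,[\Psi])=0$, $S\not\equiv0$, of order
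less than~$n$ in~$\Psi$. Nothing is assumed about how $S$ is derived.

The Crocco transformation is said to map \eref{E} {\it onto\/} a regular equation
$S=0$ if the images satisfy this equation and no further differential relations.
More precisely, for every large $l$ their $l$-jets must fill an open subset of
the $l$-jets of solutions to $S=0$. The transformation is then a B\"acklund
transformation between two scalar equations.

Let $\cK$ be the field of meromorphic functions on the manifolds~$\cF_l$. Let
$\cB=\cK[\Delta_1,\dots,\Delta_m]$ and $\cA=\cB[D]$ be the rings of linear
differential operators over~$\cK$. They have no zero divisors, and both the order
and the degree in $\Delta$ are additive under composition. Define the rows
\[
\Gamma_j=\Bigl(\sum_\alpha(D^jE_{X_\alpha})\Delta^\alpha,\
\sum_\alpha(D^jE_{U_\alpha})\Delta^\alpha\Bigr)\in\cB^2.
\]
Rows are called {\it independent\/} if a relation $\sum A_j\Gamma_j=0$ with
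$A_j\in\cB$ implies that all $A_j=0$. For example, two rows that form a
triangular matrix with nonzero diagonal are independent.

\Claim Theorem 1. {\it {\rm(a)} Equation \eref{E} admits order reduction if and
only if $\kappa\le1$.

{\rm(b)} The Crocco transformation maps \eref{E} onto a single equation if and
only if either $\kappa\le1$, or $\kappa=2$ and $\Gamma_0$, $\Gamma_1$ are
independent. That equation is then \eref{R}, of order $n+\kappa-2$.}

\Proof Represent the differential of a function $f$, at fixed $t$ and $\eta$, by
the operator $\ell_f=\sum(\partial f/\partial w_{\alpha j})\Delta^\alpha D^j\in\cA$.
Then $\ell_{Df}=D\ell_f$ and $\ell_{\Delta_if}=\Delta_i\ell_f$. The covectors that
vanish on $\cF_l$ are the $B\ell_E$ with $B$ of order at most~$l$. Those that
vanish on the fibres of $\pi$ belong to $\cA D^2$. Introduce the left ideal
\[
\cN=\{B\in\cA:\ B\ell_E\in\cA D^2\}.
\]
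At a generic point, the conormal space of $\pi(\cF_l)$ consists of the $B\ell_E$
with $B\in\cN$ of order at most~$l$.

The quotient $\cA/\cA D^2$ is free over $\cB$, with basis $\ell_x=D$,
$\ell_u=\eta D-1$. In this basis $D^j\ell_E$ is the row~$\Gamma_j$. Hence, for
$A_j\in\cB$,
\begin{equation}
\sum_jA_jD^j\in\cN\quad\Longleftrightarrow\quad\sum_jA_j\Gamma_j=0.
\label{N}
\end{equation}
By Lemma~1, $T$ has the lowest order among the nonzero operators in
$\cN\cap\cK[D]$.

(a) If $\kappa\le1$, one can take $S=R$. Conversely, suppose that $S$ exists.
Then $\pi(\cF_1)$ has no interior points, so $\cN$ contains a nonzero operator
$A_0+A_1D+\sum e_i\Delta_i$ with $A_0,A_1,e_i\in\cK$. By~\eref{N},
\[
A_0\Gamma_0+A_1\Gamma_1+\Bigl(\sum e_i\Delta_i\Bigr)\Gamma_0=0.
\]
If $\Gamma_0=0$, then $\kappa=0$. Otherwise let $\delta$ be the order
of~$\Gamma_0$. The first two terms have order at most~$\delta$, while the third
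has order $\delta+1$ unless all $e_i=0$. So the $e_i$ vanish, $g$ and $Dg$ are
dependent on~$\cF_1$, and $\kappa\le1$ by Lemma~1.

(b) The transformation is onto $S=0$ exactly when the images satisfy this
equation and the conormal spaces agree in every order, that is,
$\cN\ell_E=\cA\ell_S$. In that case $\cN=\cA B_0$, where $B_0\ell_E=\ell_S$. In
particular $T=CB_0$ for some $C\in\cA$. Comparing degrees in $\Delta$ gives
$B_0\in\cK[D]$, so $B_0$ equals $T$ up to a factor from~$\cK$. The equations
$S=0$ and $R=0$ then have the same order and share the open subset
$\pi(\cF_\kappa)$, so they coincide. Conversely, if $\cN=\cA T$, then
$\cN\ell_E=\cA\ell_R$ by~\eref{dR}, and the transformation is onto~\eref{R}.

It remains to decide when $\cN=\cA T$. Every operator can be written uniquely as
$CT+\sum_{j<\kappa}A_jD^j$ with $C\in\cA$ and $A_j\in\cB$. By~\eref{N},
$\cN=\cA T$ if and only if $\Gamma_0,\dots,\Gamma_{\kappa-1}$ are independent.
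This is automatic for $\kappa\le1$. It is impossible for $\kappa\ge3$: for $A_j$
of order at most~$l$, the relation $A_0\Gamma_0+A_1\Gamma_1+A_2\Gamma_2=0$ is a
system of at most $2{l+n+m\choose m}$ linear equations over $\cK$ in
$3{l+m\choose m}$ unknowns, and it has a nonzero solution for large~$l$.\QED

\eqnitem 1. For $\kappa=1$, the solutions of \eref{E} are recovered from those of
\eref{R} as follows. The functions with a given image $\Psi$ are
\begin{equation}
x=\int_{\eta_0}^\eta\Psi(t,y)\,\rmd y+\varphi(t),\qquad
u=\int_{\eta_0}^\eta y\,\Psi(t,y)\,\rmd y+\psi(t).
\label{lift}
\end{equation}
The manifolds $\cE_1\subset\{E=R=0\}$ both have codimension two, so they coincide
and $DE=C_1E+C_2R$ for some functions $C_1$,~$C_2$. If $\Psi$ solves \eref{R},
this is a linear homogeneous ordinary differential equation for $E$ in~$\eta$.
Hence \eref{lift} solves \eref{E} if and only if $E=0$ at $\eta=\eta_0$. There
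$X_\alpha=\partial_t^\alpha\varphi$ and $U_\alpha=\partial_t^\alpha\psi$, so this
is one equation for the two functions $\varphi(t)$, $\psi(t)$. It is solvable by
the Cauchy--Kovalevskaya theorem. For \eref{PZ} it reads
\[
a\psi=\varphi'-b\varphi+(F\Psi)|_{\eta=\eta_0}.
\]
The corresponding formula of [3] lacks the last term and has the opposite sign
of~$\varphi$.

\eqnitem 2. An equation that depends on a derivative $\partial_t^\alpha u$ with
$|\alpha|=n$ never admits order reduction. Indeed, $w_{\alpha0}$ is the only
coordinate of $J^n$ that contains this derivative. By \eref{dz},
$E_{X_\alpha}=-\eta E_{U_\alpha}\ne0$, and so $\kappa\ge2$. This applies, for
instance, to the plane Navier--Stokes equation for the stream function.

\Example 1 (Vakhnenko equation). The equation
\[
u_{tx}+uu_{xx}+u_x^2=\gamma u,\qquad\gamma\ne0,
\]
is solvable by inverse scattering~[16]. Division by $u_{xx}$ gives
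$E=-\Delta x+u+(\eta^2-\gamma u)\Psi$, whence
$\Gamma_0=(-\Delta,\,1-\gamma\Psi)$ and $\Gamma_1=(0,\,-\gamma\Psi_\eta)$. So
$\kappa=2$, and the rows are independent. The order cannot be lowered, but there
is a B\"acklund transformation, although the equation is not of evolution type.
From $DE=0$ we find $\eta^2-\gamma u=Y$, and one more differentiation gives
\[
\pd Y\eta=2\eta-\gamma\eta\Psi,\qquad\hbox{where}\quad
Y=\frac{\Psi_t-3\eta\Psi+\gamma\eta\Psi^2}{\Psi_\eta}.
\]
The inverse is given by $u=(\eta^2-Y)/\gamma$ and
$\rmd x=\Psi\,\rmd\eta+(u+Y\Psi)\,\rmd t$.

\Example 2 (axisymmetric boundary layer). For the equation [2]
\[
u_{t_1x}+u_xu_{t_2x}-u_{t_2}u_{xx}=\nu(xu_{xx})_x+f(t_1,t_2),\qquad\nu\ne0,
\]
we have $E=\Delta_1x+\Delta_2u+\nu x\Phi_\eta+\nu+f\Psi$, with $\Phi=1/\Psi$. Here
$\kappa=2$, $\Gamma_0=(\Delta_1+\nu\Phi_\eta,\,\Delta_2)$, and
$\Gamma_1=(\nu\Phi_{\eta\eta},\,0)$. Unlike the plane boundary-layer equation,
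this one admits no order reduction. It is mapped onto a third-order equation.

\section{General form of the equations with a given index}

Consider a family of equations with $p\ge0$ parameters $s=(s',s'')$, of which $q$
form the group~$s''$:
\begin{equation}
h\equiv H\bigl(t,\eta,[\Psi],s',\zeta_1-\theta_1,\dots,\zeta_r-\theta_r\bigr)=0,
\qquad\zeta_j=L_jx+M_ju.
\label{H}
\end{equation}
Here $H$ and $\theta_j=\theta_j(t,s)$ are arbitrary functions, and $L_j$, $M_j$
are linear differential operators in $\Delta_1,\dots,\Delta_m$ with coefficients
depending on $t$ and~$s'$. The operator $D$ treats $s$ as constant. Suppose that
\eref{H} is regular, of order $n-p$ in~$w$, and that the system
\begin{equation}
h=Dh=\dots=D^{p-1}h=0
\label{sys}
\end{equation}
has a nonzero Jacobian with respect to~$s$. {\it Elimination of the parameters\/}
means finding $s$ from \eref{sys} and substituting it into $D^ph=0$. For $p=0$ the
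result is \eref{H} itself.

\Claim Theorem 2. {\it Every equation of index $\kappa$ is obtained by
eliminating the parameters from a family \eref{H} with $r-q=\kappa$. If the
equation has only trivial integrals, then $p=0$. Conversely, every equation
obtained from \eref{H} has index at most $r-q$.}

\medskip
In the next lemma the equation may depend on parameters~$s$, and an integral is
trivial if it depends on $t$ and $s$ only.

\Claim Lemma 2. {\it Let a regular equation $h=0$ of order $l\ge0$ have a
nontrivial integral. Then $l\ge1$, and the integral is given by a function $I$ of
order exactly $l-1$ such that $DI=\mu h$, $\mu\ne0$.}

\Proof Suppose that $I$ is a function on $J^j$ with $j\ge l$. Both $DI$ and
$D^{j+1-l}h$ are affine in the derivatives of order $j+1$. Over any point of the
equation in~$J^j$, the first vanishes wherever the second does. Their symbols are
therefore proportional, and so are $\sigma(I)$ and $\sigma(D^{j-l}h)$. This means
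that, on the manifold $h=\dots=D^{j-l}h=0$, the function $I$ is independent of
the derivatives of order~$j$. By induction we may take $I$ on $J^{l-1}$, where
$J^{-1}$ is the space of $t$,~$\eta$.

The hypersurface $h=0$ projects onto an open subset of~$J^{l-1}$. If $I$ had
order less than $l-1$, or if $l=0$, then $DI$ would be a function on $J^{l-1}$
and would vanish identically. But then $I$ would be trivial. Thus $I$ has order
$l-1\ge0$. Since $DI$ vanishes on $h=0$, we have $DI=\mu h$, and
$\mu\sigma(h)=\xi\sigma(I)\ne0$ at generic points of $h=0$.\QED

{\it Proof of Theorem 2.}
\eqnitem 1. Take any regular family $h=0$, not necessarily of the form \eref{H},
for which \eref{sys} has a nonzero Jacobian. This Jacobian is the Wronskian of
$h_{s_1},\dots,h_{s_p}$. The solution $s$ of \eref{sys} is a function on
$J^{n-1}$, so the resulting $E$ has symbol $\xi^p\sigma(h)\ne0$. Applying the
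total derivative to the identities \eref{sys} shows that each $Ds_b$ is a multiple
of~$E$. Hence the $s_b$ are integrals, and the systems $D^jE=0$ and $D^jh=0$,
$j\ge0$, define the same manifold with the same operator~$D$.

Let $\Lambda=D^p+\cdots$ be the operator of order $p$ in $D$ that annihilates all
the~$h_{s_b}$. Differentiate \eref{sys} and the definition of $E$ with respect
to~$z_i$, and add the results with the coefficients of~$\Lambda$. This gives
\[
E_{z_i}=\Lambda h_{z_i}+\sum_b(\Lambda h_{s_b})\pd{s_b}{z_i}=\Lambda h_{z_i}.
\]
Over the field of integrals, $\Lambda$ is linear and its kernel is spanned by
the~$h_{s_b}$. Consequently,
\begin{equation}
\kappa=\rho-p,
\label{rho}
\end{equation}
where $\rho$ is the dimension of the span of all $h_{z_i}$ and~$h_{s_b}$.

For the family \eref{H}, this span lies in that of the derivatives of $H$ with
respect to its last $(p-q)+r$ arguments. So $\kappa\le r-q$, which proves the
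converse statement.

\eqnitem 2. Now start from an arbitrary equation and put $h_0=E$. If $h_{j-1}=0$
has a nontrivial integral $I_j$ on some open set, choose it as in Lemma~2 and put
$h_j=I_j-s_j$, with a new parameter~$s_j$. Then $h_j=0$ is regular, its order is
lower by one, and
\begin{equation}
Dh_j=\mu_jh_{j-1},\qquad\mu_j\ne0.
\label{chain}
\end{equation}
After $p\le n$ steps we reach a family $h=h_p=0$ all of whose integrals are
functions of $t$ and~$s$. By \eref{chain}, $D^ih$ is a nonzero multiple of
$h_{p-i}$ plus a combination of $h_{p-i+1},\dots,h_p$. Hence \eref{sys} is
equivalent to $h_1=\dots=h_p=0$, whose Jacobian in $s$ is triangular and nonzero.
Elimination of $s$ returns $E=0$, so \eref{rho} applies.

\eqnitem 3. Let $\cV$ be the set of vector fields
\[
\sum_iv_i(t,s)\pd{}{z_i}+\sum_by_b(t,s)\pd{}{s_b}
\]
tangent to $h=0$. It is closed under commutators. All integrals are functions of
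$t$ and~$s$, so $\cV$ has rank $N+p-\rho=N-\kappa$. Number the $z_i$ so that
$h_{z_1},\dots,h_{z_r}$ is a basis of the span of all~$h_{z_i}$. The fields with
$y=0$ then have rank $N-r$. The projections of the fields onto the space of $s$
form an involutive distribution of rank $q=r-\kappa$. By the Frobenius theorem,
there is a change of parameters $s\to(s',s'')$, possibly depending on~$t$, after
which this distribution is spanned by the $\partial/\partial s''_a$. Thus $\cV$
has a basis
\[\fl
V_i=\pd{}{z_i}-\sum_{j\le r}\lambda_{ji}(t,s)\pd{}{z_j}\quad(i>r),\qquad
W_a=\pd{}{s''_a}+\sum_{j\le r}v_{aj}(t,s)\pd{}{z_j}\quad(a\le q).
\]
The commutators of these fields belong to $\cV$ and involve only
$\partial/\partial z_j$ with $j\le r$. Therefore they vanish. The relations
$[W_a,V_i]=0$ say that the $\lambda_{ji}$ are independent of~$s''$. The relations
$[W_a,W_b]=0$ say that $v_{aj}=\partial\theta_j/\partial s''_a$ for some functions
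$\theta_j(t,s)$. A complete set of invariants of $\cV$ is then
\[
t,\quad\eta,\quad[\Psi],\quad s',\quad\zeta_j-\theta_j,\qquad\hbox{where}\quad
\zeta_j=z_j+\sum_{i>r}\lambda_{ji}(t,s')z_i.
\]
The invariant hypersurface $h=0$ is a relation between them, which
is~\eref{H}.\QED

Together, Theorems 1 and 2 describe all equations that admit order reduction:
they are those obtained from \eref{H} with $r-q\le1$. The case $p=0$ is
especially simple.

\Claim Corollary 1. {\it An equation with only trivial integrals admits order
reduction if and only if it is already an equation for $\Psi$, or has the form
\begin{equation}
Lx+Mu=F(t,\eta,[\Psi]),
\label{lin}
\end{equation}
where $L$ and $M$ are linear operators in $\Delta_1,\dots,\Delta_m$, not both
zero, with coefficients depending on~$t$.}

\medskip
By \eref{Dz}, the reduced equation for \eref{lin} is $(L+\eta M)\Psi=DF$. The
reducible classes of [3] have $L$ and $M$ of order at most one.

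\Example 1 (an operator of the second order). For $m=1$, the relation
$\Delta^2x-a(t)u=f(t,\eta)\Psi_\eta$ is the third-order equation
\[
u_{xx}^2u_{ttx}-2u_{tx}u_{xx}u_{txx}+[u_{tx}^2-f(t,u_x)]u_{xxx}+a(t)uu_{xx}^3=0.
\]
It is integrable, since it reduces to the linear second-order equation
\[
\Psi_{tt}=[f(t,\eta)\Psi_\eta]_\eta+a(t)\eta\Psi.
\]

\Example 2 (a parameter in the operator). Take $h=su-\Delta x-f(\eta)\Psi$, so
that $p=r=1$ and $q=0$. Elimination of $s$ gives the third-order equation
\[
\pd{}x\,\frac{u_{tx}-f(u_x)}{uu_{xx}}=0.
\]
It is not of the form \eref{lin}, because it reads
$\Delta x=u\,[\Psi_t+(f\Psi)_\eta]/(\eta\Psi)-f\Psi$. Its reduced equation is
linear in $\Theta=\ln|\Psi|$:
\[
\pd{}\eta\,\frac{\Theta_t+f\Theta_\eta+f'}{\eta}=0.
\]

\section{Equations with mixed derivatives. New integrable equations}

Consider the equations of the form
\begin{equation}
E\bigl(t,x,u,u_{t_1},\dots,u_{t_m},u_{t_1x},\dots,u_{t_mx},
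u_x,u_{xx},\dots,u_x^{(n)}\bigr)=0
\label{mix}
\end{equation}
that actually contain a derivative with respect to some~$t_i$. Denote
\begin{equation}
\fl K=Vu+(au+bx)u_x-a_0u-b_0x-F(t,u_x,u_{xx},\dots),\qquad
V=\sum_iv_i\pd{}{t_i}\ne0.
\label{K}
\end{equation}
Here and below, $a$, $b$, $a_0$, $b_0$, $c_i$, $d_i$, $v_i$ are arbitrary
functions of~$t$, and $V$ is taken at fixed $x$ when it acts on~$u$.

\Claim Theorem 3. {\it Equation \eref{mix} admits order reduction if and only if
it has one of the two forms
\begin{eqnarray}
\fl\sum_i\bigl[c_iu_{t_ix}+d_i(u_xu_{t_ix}-u_{t_i}u_{xx})\bigr]+(au+bx)u_{xx}
=F(t,u_x,\dots,u_x^{(n)}),\label{A}\\
\fl\Omega\Bigl(t,\ \frac{D_xK}{u_{xx}},\ K-u_x\frac{D_xK}{u_{xx}}\Bigr)=0,\label{B}
\end{eqnarray}
where $\Omega$ is an arbitrary function and $K$ has order $n-1$.}

\Proof After division by $u_{xx}$, equation \eref{A} becomes \eref{lin} with
$L=b-\sum c_i\Delta_i$ and $M=a-\sum d_i\Delta_i$. Equation \eref{B} is
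$\Omega(t,DK,K-\eta DK)=0$. Its $D$-derivative is
$(\Omega_1-\eta\Omega_2)D^2K$, where $\Omega_1$, $\Omega_2$ are the derivatives
in the last two arguments, and the first factor is nonzero by regularity. So
$D^2K=0$. Using $u_{t_i}=\Delta_iu-\eta\Delta_ix$ and \eref{Dz}, this becomes
\begin{equation}
\fl V\Psi-[a\eta^2+(b-a_0)\eta-b_0]\Psi_\eta-(3a\eta+2b-a_0)\Psi+D^2F=0,
\label{RB}
\end{equation}
which has order $n-1$. This proves sufficiency.

Conversely, let \eref{mix} admit order reduction. The only derivatives of $w$
with respect to $t$ that it contains are $w_{t_i}$ and $w_{t_i\eta}$, and at least
one is present. So $\kappa=1$. Apply the construction in the proof of Theorem~2.

Suppose that $I_j$ depends on $w_{\alpha l}$, with $l$ maximal for this~$\alpha$.
Then $\partial(DI_j)/\partial w_{\alpha,l+1}=\partial I_j/\partial w_{\alpha l}$.
Being of lower order than $h_{j-1}$, this function does not vanish identically
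on $h_{j-1}=0$. By \eref{chain}, that equation depends on $w_{\alpha,l+1}$. Hence
the only $t$-derivatives in $I_1$ can be the $w_{t_i}$, and $I_2$ could contain
none. But if some $I_j$ contained no $t$-derivatives, then by \eref{chain}
neither would~$E$. Therefore $p\le1$.

If $p=0$, the equation is \eref{lin}. The absence of other derivatives in
\eref{mix} forces $L$ and $M$ to have order at most one and $F$ to be free of
$t$-derivatives of~$\Psi$. This is~\eref{A}.

If $p=1$, then $h$ depends on, say, $w_{t_1}$ but not on $w_{t_1\eta}$. Take
$z_1=\Delta_1x$ and $z_2=\Delta_1u$. By \eref{dz}, $h_{z_1}=-\eta h_{z_2}\ne0$, so
$r\ge2$. Since $r=1+q\le1+p$, we get $r=2$ and $q=1$, and there is no
parameter~$s'$. Solve \eref{H} for $\zeta_2-\theta_2$. The derivative of the
result with respect to $\zeta_1-\theta_1$ is $\eta$, and so
\begin{equation}
K\equiv\zeta_2-\eta\zeta_1-F(t,\eta,[\Psi])=\theta_2(t,s)-\eta\theta_1(t,s).
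\label{Kth}
\end{equation}
For $\alpha\ne0$, the function $K$ must not contain $w_{\alpha1}$, that is,
$K_{X_\alpha}+\eta K_{U_\alpha}=0$. This is a polynomial identity in~$\eta$. It
shows that $X_\alpha$ and $U_\alpha$ enter $K$ only through
$v_\alpha(t)(U_\alpha-\eta X_\alpha)=-v_\alpha(t)w_{\alpha0}$. Furthermore,
$v_\alpha=0$ for $|\alpha|\ge2$, and $F$ contains no $t$-derivatives of~$\Psi$.
Thus $K$ has the form~\eref{K}. Equation \eref{Kth} and its $D$-derivative give
$DK=-\theta_1$ and $K-\eta DK=\theta_2$. Eliminating $s$ yields~\eref{B}.\QED

By item $2^\circ$ of Section~3, a reducible second-order equation contains no
$u_{t_it_j}$. Theorem~3 therefore settles the case $n=2$.

\Claim Corollary 2. {\it Apart from ordinary differential equations in~$x$, the
only second-order equations that admit order reduction are \eref{A} and \eref{B}
with $n=2$. Their reduced equations are of the first order, quasilinear for
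\eref{A} and linear for~\eref{B}.}

\medskip
Family \eref{A} was found in [3] for $m=1,2$. Family \eref{B} is of Clairaut type
and does not occur there. Its general solution is expressed through that of the
equation $K=0$. Indeed, substituting $u=\widetilde u(t,x-\varphi(t))+\psi(t)$
gives
\begin{equation}
\fl K[u]=K[\widetilde u]+\omega_1u_x+\omega_2,\qquad
\omega_1=a\psi+b\varphi-V\varphi,\qquad \omega_2=V\psi-a_0\psi-b_0\varphi.
\label{shift}
\end{equation}
If $K[\widetilde u]=0$ and $\Omega(t,\omega_1,\omega_2)=0$, then $u$
solves~\eref{B}. Conversely, for any solution of \eref{B} we have $D^2K=0$, so
$K[u]=\omega_1(t)u_x+\omega_2(t)$. Solving the linear system in \eref{shift} for
$\varphi$, $\psi$ then gives $K[\widetilde u]=0$. Hence \eref{B} is integrable
whenever $K=0$ is, the remaining step being to choose $\omega_1(t)$,
$\omega_2(t)$ on the curve $\Omega=0$ and solve this linear system.

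\Example (an equation solved through the Burgers equation). With
$K=u_t+uu_x-\nu u_{xx}$ and $\Omega=\omega_2-\frac12\omega_1^2$, one branch of
\eref{B} is
\[
u_{tx}+(u+u_x)u_{xx}+u_x^2-\nu u_{xxx}=u_{xx}\sqrt{u_x^2+2(u_t+uu_x-\nu u_{xx})}.
\]
Its solutions with $u_{xx}\ne0$ and a positive radicand are
\[\fl
u=\widetilde u(t,x-\varphi)+\psi,\qquad
\psi=\frac12\int\omega^2\,\rmd t,\qquad\varphi=\int(\psi-\omega)\,\rmd t,
\]
where $\widetilde u_t+\widetilde u\widetilde u_x=\nu\widetilde u_{xx}$, and
$\omega(t)$ is an arbitrary function with $\omega+u_x>0$.

\section{B\"acklund transformations of evolution equations}

Consider an evolution equation $u_{t_1}=G$ of order $n\ge2$, where $G$ contains no
derivatives with respect to~$t_1$.

\Claim Theorem 4. {\it An evolution equation never admits order reduction. The
Crocco transformation maps it onto a single equation if and only if
\begin{equation}
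G=L_0x+M_0u+u_x(L_1x+M_1u)+F(t,\eta,[\Psi]),
\label{ev}
\end{equation}
where $L_j$, $M_j$ are linear operators in $\Delta_2,\dots,\Delta_m$ with
coefficients depending on~$t$. For $m=1$ these are exactly the equations
\begin{equation}
u_t+[a(t)u+b(t)x]u_x=a_0(t)u+b_0(t)x+F(t,u_x,\dots,u_x^{(n)}),
\label{ev1}
\end{equation}
and the new equation is \eref{RB} with $V=\partial/\partial t$.}

\Proof We have $E=\Delta_1u-\eta\Delta_1x-G$, so $g$ has the components $1$
and~$-\eta$. Hence $\kappa\ge2$, and $\kappa=2$ if and only if $D^2G_{z_i}=0$ on
$\cE_2$ for all~$i$. These expressions contain no $t_1$-derivatives, while the
equations of $\cE_2$ only determine $t_1$-derivatives. So the condition must hold
identically. It says that each $G_{z_i}$ is a polynomial in $\eta$ of degree at
most one with coefficients depending on~$t$, which is~\eref{ev}.

In this case $\Gamma_0$ and $\Gamma_1$ are of the first degree in~$\Delta_1$, with
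leading coefficients $(-\eta,1)$ and $(-1,0)$. Comparing the highest powers of
$\Delta_1$ in a relation between them shows that they are independent. It remains
to apply Theorem~1. For $m=1$ we have $E=K$, and the reduced equation is
$D^2K=0$.\QED

For $m=1$, every solution of \eref{RB} is the image of a solution of \eref{ev1}.
It is found from \eref{lift} and the linear system in~\eref{shift}.

\Remark It is stated in [3] that adding $a_0(t)u+b_0(t)x+s(t)$ to the right-hand
side leaves the transformed equation unchanged. From this, the Burgers and
Korteweg--de Vries equations with such terms are inferred to be integrable.
Equation \eref{RB} shows that only $s(t)$ drops out. For example,
$u=\frac12\rme^tx^2$ solves $u_t=u$, but its image $\Psi=\rme^{-t}$ does not solve
$\Psi_t=0$. So the inference is not valid when $a_0$ or $b_0$ is nonzero.

\section{Some generalizations. The von Mises and higher-order transformations}

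Let $t,\eta,w$ now be obtained from $t,x,u$ by any contact transformation, and
take as the new unknown
\begin{equation}
\Psi=\cL w,\qquad
\cL=D^k+\sum_{j<k}a_j(t,\eta)D^j,\qquad1\le k\le n.
\label{gen}
\end{equation}
Choose a fundamental system $e_1(t,\eta),\dots,e_k(t,\eta)$ of the equation
$\cL e=0$, and define $Z_1,\dots,Z_k$ by
\[
D^jw=\sum_{l=1}^kZ_lD^je_l,\qquad j=0,\dots,k-1.
\]
Variation of constants gives $DZ_l=\chi_l(t,\eta)\Psi$ for some
functions~$\chi_l$. Let $z$ consist of the $\Delta^\alpha Z_l$. Define $\kappa$ as
before, and define the rows $\Gamma_j\in\cB^k$ with one entry for each~$Z_l$.

\Claim Theorem 5. {\it {\rm(a)} For $j=0$ and $j=1$, the images under \eref{gen}
satisfy a nontrivial equation of order at most $n+j-k$ if and only if
$\kappa\le j$.

{\rm(b)} Transformation \eref{gen} maps \eref{E} onto a single equation if and
only if $\kappa\le k$ and $\Gamma_0,\dots,\Gamma_{\kappa-1}$ are independent.
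That equation has order $n+\kappa-k$.

{\rm(c)} Theorem~2 holds with $\zeta_j=\sum_lL_{jl}Z_l$.}

\Proof Sections 2--4 use only the following properties of the transformation.
\begin{itemize}
\item The variables $t,\eta,z,[\Psi]$ are coordinates, and the
$\partial/\partial z_i$ commute with~$D$. This holds because
$D\Delta^\alpha Z_l=\Delta^\alpha(\chi_l\Psi)$ is independent of~$z$.
\item The $\partial/\partial z_i$ are combinations of the
$\partial/\partial w_{\alpha j}$ with coefficients depending on $t$,~$\eta$, and
they span the fibres of~$\pi$. This holds because the solutions of $\cL w=0$ are
$\sum C_l(t)e_l$, and every jet in a fibre over $\Psi=0$ is the jet of such a
solution.
\item The quotient $\cA/\cA\cL$ is free over $\cB$ with basis
$\ell_{Z_1},\dots,\ell_{Z_k}$. This holds because $\cL$ is monic of order $k$
in~$D$.
\end{itemize}
The proofs therefore apply with $\cL$ in place of~$D^2$. The order in $\Psi$ is now
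less by $k$ than the order in~$w$, and the counting argument shows that any $k+1$
rows are dependent. For $j=0$, statement (a) says that $\cN$ contains a nonzero
operator of order zero exactly when $g=0$.\QED

\Example 1 (von Mises transformation). Here $\eta=u$, $w=x$, $\cL=D$, and
$\Psi=1/u_x$. The order is lowered if and only if $\kappa=0$, that is, the
equation is already written in terms of $t$, $u$, and~$[\Psi]$. The equation is
mapped onto one of the same order if and only if $\kappa=1$. If it has only
trivial integrals, this means that it has the form $Lx=F(t,u,[\Psi])$, with $L$
taken at fixed~$u$. These statements are converse to the constructions of~[6].

\Example 2 (reduction by two orders). Take the Legendre variables and $\cL=D^3$,
so that $\Psi=-u_{xxx}/u_{xx}^3$. For a suitable fundamental system,
\[
Z_1=\frac1{u_{xx}},\qquad Z_2=\frac{u_x}{u_{xx}}-x,\qquad
Z_3=\frac{u_x^2}{u_{xx}}-2u,
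\]
and $DZ_l=\eta^{l-1}\Psi$. For $m=1$, the third-order equation
\[
\Delta Z_1+a(t)Z_3+b(t)Z_2+c(t)Z_1=F(t,u_x,\Psi)
\]
has index one. It is mapped onto the first-order equation
\[
\Psi_t+[a(t)\eta^2+b(t)\eta+c(t)]\Psi=F_\eta+F_\Psi\Psi_\eta.
\]

\end{document}
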